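\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Span}{\operatorname{span}}

\begin{document}
\title[The Discrete BKP Hierarchy: Stability and Testing]{The Discrete BKP Hierarchy: Stability of the Bilinear Identities and Optimal Testing of Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we determine how many values of a nowhere vanishing function on $\{0,1\}^n$ have to be read to test whether it is a tau function of the discrete BKP hierarchy, that is, a pure spinor or matchgate signature. We first bound the Hamming distance from the tau functions by a weighted sum of the failure rates of the bilinear identities. The bound holds over every field, with a constant independent of $n$. From this, we obtain a nonadaptive test with one-sided error that detects distance $\varepsilon$ with $O(n/\varepsilon)$ queries, although a tau function has about $n^2/2$ free parameters. We also prove that over an infinite field every test needs $\Omega(n)$ queries, even if it is adaptive and has two-sided error.
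\end{abstract}

\maketitle

\section{Introduction}

The BKP hierarchy \cite{DJKM} is the orthogonal counterpart of the KP hierarchy, with Pfaffians in place of determinants. Its discrete form was found by Miwa \cite{Mi}. In a suitable gauge, Miwa's equation is
\begin{equation}\label{miwa}
\tau\,\tau_{ijk}-\tau_i\,\tau_{jk}+\tau_j\,\tau_{ik}-\tau_k\,\tau_{ij}=0,\hspace{1cm} i<j<k,
\end{equation}
where subscripts denote shifts of the discrete times. On the unit cube $\{0,1\}^n$ in $n$ such times, \eqref{miwa} is the shortest nontrivial member of a family of bilinear identities
\begin{equation}\label{introbil}
H_\tau(x,y)=0,\hspace{1cm}x,y\in\{0,1\}^n.
\end{equation}
If $x$ and $y$ differ in $k$ coordinates, the identity involves at most $2k+2$ values of $\tau$. The solutions with $\tau(0)=1$ are the lists of principal Pfaffians of alternating matrices of order $n+1$. The same equations define the pure spinors \cite{Ch} and the pure Gaussian states of fermions. Under the name of matchgate identities, they characterize the signatures of Valiant's matchgates \cite{Va,CG}.

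In \cite{BLR}, Blum, Luby and Rubinfeld proved that a function which is additive on most pairs of arguments agrees with a homomorphism at most points. Results of this type allow one to \emph{test} a function, that is, to distinguish an exact solution from a function that differs from every solution on a fraction $\varepsilon$ of its domain, by reading only a few values. They are known for polynomials of low degree \cite{RS,BKSSZ}, for several addition theorems \cite{Ru} and for direct sums \cite{BP}, among others. For the identities \eqref{introbil}, the quantum form of the testing problem has recently been solved in \cite{BCWW,IOPTZ,WL,YR}: a number of copies of a pure state independent of $n$ is enough to test whether it is Gaussian. Those works use the distance of Hilbert space, which neither controls nor is controlled by the Hamming distance.

The classical form of the problem, in which one reads individual values of $\tau$, has to our knowledge not been solved. The best available bound comes from the principle of testing by learning \cite{GGR}. One reads off all the entries of the alternating matrix and compares its Pfaffians with $\tau$ at random points, using $O(n^2+1/\varepsilon)$ queries. We know of no lower bound that grows with $n$. The question is whether a tau function can be recognized without being learned. Checking \eqref{miwa} at random places does not achieve this, since we shall see that it can take $\Omega(n^2)$ trials.

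In this article, we answer the question for functions without zeros. These are the functions for which \eqref{miwa} determines each of its eight values from the other seven, and they include the generic tau function. Let $\phi_k$ be the proportion of the pairs $(x,y)$ at distance $k$ for which \eqref{introbil} fails. We prove that for every $\theta>1/2$, the function $\tau$ agrees with an exact tau function outside a set of density at most
\begin{equation}\label{intromain}
C_\theta\sum_{k=1}^n\left(\frac nk\right)^{\theta}\frac{\phi_k}{k}
\end{equation}
(Theorem \ref{stability}). This is false for $\theta<1/2$. From \eqref{intromain} we derive a test with $O(n/\varepsilon)$ queries (Theorem \ref{upper}). We then show that for $\varepsilon\le 1/16$, every test over an infinite field needs at least $(n-1)/18$ queries (Theorem \ref{lower}). Thus for fixed small $\varepsilon$ the query complexity is $\Theta(n)$.

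The proof of \eqref{intromain} follows the usual route of soliton theory, from bilinear identities to linear equations for a wave function and then back to the tau function. Each step has to be carried out when the identities hold only for most arguments.

\section{Discrete BKP Hierarchy}

Let $\F$ be a field and let $\Omega_n=\{0,1\}^n$, with addition modulo $2$ and the uniform probability measure. We write $|x|$ for the number of ones in $x$ and $e_1,\ldots,e_n$ for the unit vectors. It is convenient to use the enlarged index set $I=\{0,1,\ldots,n\}$ and to put
$$e_0=0,\hspace{1cm}x_0\equiv 1+|x|\pmod 2.$$
Elements of $\{0,1\}^I$ are called \emph{words}, and are even or odd according to their number of ones. We identify $x\in\Omega_n$ with the odd word $(x_0,\ldots,x_n)$. The word obtained from $s$ by changing its $i^{\text{th}}$ letter is denoted by $s^{(i)}$.

Given $x,y\in\Omega_n$, let $i_1<\ldots<i_\nu$ be the indices $i\in I$ with $x_i\ne y_i$. Their number $\nu$ is even and is at most $|x+y|+1$. For $\tau:\Omega_n\to\F$, set
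\begin{equation}\label{bil}
H_\tau(x,y)=\sum_{r=1}^{\nu}(-1)^{r-1}\tau(x+e_{i_r})\,\tau(y+e_{i_r}).
\end{equation}
We call $\tau$ a \emph{tau function} if $H_\tau$ vanishes identically. The case $|x+y|=3$ is \eqref{miwa}. Constants are tau functions. So are the translates of a tau function and its restrictions to the faces of the cube. We denote by $\Delta(\tau)$ the least value of $\Pr[\tau(x)\neq g(x)]$ as $g$ runs over the tau functions.

Let $V$ be the vector space with basis $\xi_i^0,\xi_i^1$, $i\in I$, equipped with the forms
$$q\Bigl(\sum_i (a_i\xi_i^0+b_i\xi_i^1)\Bigr)=\sum_i a_ib_i,\hspace{1cm}\la u,v\ra=q(u+v)-q(u)-q(v).$$
A subspace is \emph{isotropic} if $q$ vanishes on it. An isotropic subspace $L$ of dimension $n+1$ is \emph{Lagrangian}, and satisfies $L^\perp=L$. For a word $s$ and $J\subseteq I$, put
$$K_s^J=\Span\{\xi_j^{s_j}:j\in J\},\hspace{1cm}K_s=K_s^I.$$
The \emph{wave function} of an arbitrary $\tau:\Omega_n\to\F$ is
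\begin{equation}\label{wave}
\Psi_\tau(x)=\sum_{i\in I}(-1)^{x_0+\ldots+x_{i-1}}\tau(x+e_i)\,\xi_i^{x_i}\in K_x.
\end{equation}
For any two functions $\tau$ and $g$, we have
\begin{equation}\label{pairing}
\la\Psi_\tau(x),\Psi_g(y)\ra=\sum_{r=1}^{\nu}(-1)^{r-1}\tau(x+e_{i_r})\,g(y+e_{i_r}).
\end{equation}
Hence $\tau$ is a tau function exactly when the values of $\Psi_\tau$ are mutually orthogonal. We use the following classical facts on pure spinors; see \cite[Chapter III]{Ch}, and also \cite{CG} for the Pfaffian form of the identities.

\begin{lemma}\label{classical}
For an alternating matrix $A=(A_{ij})_{i,j\in I}$, let $\tau_A(x)$ be the Pfaffian of the principal submatrix indexed by the support of the even word $x^{(0)}$, and let
$$L_A=\Bigl\{\sum_i \bigl((Ab)_i\xi_i^0+b_i\xi_i^1\bigr): b\in\F^I\Bigr\}.$$
\begin{enumerate}
\item[(i)] The tau functions with $\tau(0)\ne0$ are the nonzero multiples of the functions $\tau_A$.
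\item[(ii)] Let $L$ be a Lagrangian with $L\cap K_s=0$ for some even word $s$. There is a tau function $g$ such that $\Psi_g$ takes values in $L$, and such that $g(x)\neq0$ if and only if $L\cap K_{x^{(0)}}=0$. For $L=L_A$ one can take $g=\tau_A$.
\item[(iii)] Every isotropic subspace of dimension at most $n$ lies in a Lagrangian $L$ for which $\dim(L\cap K_s)$ is odd for all even words $s$.
\end{enumerate}
\end{lemma}

If $g(y)=\tau_A(y,0)$ for $y\in\Omega_{n-1}$, then expanding the Pfaffian along its last column gives
\begin{equation}\label{expand}
\tau_A(y,1)=\Bigl\la\sum_{i<n}A_{in}\xi_i^0,\Psi_g(y)\Bigr\ra.
\end{equation}
Therefore the tau functions on $\Omega_n$ that extend $g$ are given by $\tau(y,1)=\lambda(\Psi_g(y))$, where $\lambda$ is an arbitrary linear form on the Lagrangian of $g$.

\section{Approximate Bilinear Identities and Linear Equations}

In this section, we show that if most bilinear identities hold, then most values of the wave function lie in one Lagrangian. The special form of the coefficients in \eqref{wave} plays no role here. We therefore consider any \emph{wave system}, meaning a map
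$$\Psi(x)=\sum_{i\in I}c_i(x)\,\xi_i^{x_i},\hspace{1cm}x\in\Omega_n,$$
with all $c_i(x)\neq0$. If $\tau$ vanishes nowhere, then $\Psi_\tau$ is a wave system. Let $\phi_k$ be the proportion of the pairs with $|x+y|=k$ for which $\la\Psi(x),\Psi(y)\ra\neq0$, and put
$$R(\Psi)=\sum_{k=1}^n\frac{\phi_k}{k},\hspace{1cm}\beta(L)=\Pr[\Psi(x)\notin L].$$

A face $Q$ of $\Omega_n$ is obtained by fixing the coordinates in a set $J\subseteq\{1,\ldots,n\}$. Write $K^Q=K_x^J$ for $x\in Q$. Omitting the terms with indices in $J$ identifies $(K^Q)^\perp/K^Q$ with the quadratic space on the index set $I\setminus J$. It turns $\Psi|_Q$ into a wave system $\Psi_Q$ with the same pairings, up to renumbering and a possible interchange of $\xi_0^0$ and $\xi_0^1$. For a Lagrangian $L$, the image $L_Q$ of $L\cap (K^Q)^\perp$ is again Lagrangian. A vector of $(K^Q)^\perp$ maps into $L_Q$ if and only if it lies in $L+K^Q$. So the value of $\beta$ for $\Psi_Q$ and $L_Q$ is
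\begin{equation}\label{betaQ}
\beta_Q(L)=\Pr_{x\in Q}\bigl[\Psi(x)\notin L+K^Q\bigr].
\end{equation}
The symmetries of the cube act transitively on the pairs at a given distance. Hence for a uniformly random face $Q$ of dimension $d$,
\begin{equation}\label{average}
\E\,R(\Psi_Q)=\sum_{k\le d}\frac{\phi_k}{k}.
\end{equation}

\subsection{A Spanning Property of Wave Systems}
We first show that a wave system cannot concentrate on a proper subspace of a Lagrangian. The counting argument is of the same kind as the coding lemma of Paturi, Pudl\'ak and Zane \cite{PPZ}.

\begin{lemma}\label{span}
Let $\Psi$ be a wave system and let $L$ be a Lagrangian.
\begin{enumerate}
\item[(i)] The proportion of even words $s$ with $L\cap K_s\ne0$ is at most $3\beta(L)+1/4$.
\item[(ii)] If $W$ is isotropic and $\dim W\le n$, then $\Pr[\Psi(x)\notin W]\geq1/4$.
\item[(iii)] If $u\notin L$, then $\Pr[\Psi(x)\in L\text{ and }\la u,\Psi(x)\ra\neq0]\geq 1/4-\beta(L)$.
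\item[(iv)] If $\beta(L)\le1/8$, then $L$ minimizes $\beta$ among all Lagrangians.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a prefix $(s_0,\ldots,s_j)$ \emph{dead} if $L$ contains a nonzero combination of $\xi_0^{s_0},\ldots,\xi_j^{s_j}$, and \emph{live} otherwise. The empty prefix is live. At most one of the two extensions of a live prefix $(s_0,\ldots,s_{j-1})$ is dead. Otherwise the two witnessing vectors would have nonzero coefficients of $\xi_j^0$ and $\xi_j^1$ respectively, and would not be orthogonal. Call a live prefix \emph{critical} if it has a dead extension.

Let $s$ be an even word with $L\cap K_s\neq0$. Suppose that its shortest dead prefix ends at $j$, with witness $u\in L$, and put $\pi(s)=s^{(j)}$. The coefficient of $\xi_j^{s_j}$ in $u$ is nonzero, and only the index $j$ contributes to $\la u,\Psi(\pi(s))\ra$. This pairing is therefore nonzero, and $\Psi(\pi(s))\notin L$.

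If an odd word has at least $t$ preimages under $\pi$, then it has at least $t$ critical prefixes, and it continues the first $t$ of them by their live extensions. Revealing a uniformly random word letter by letter, we see that this has probability at most $2^{-t}$. Among odd words, it has probability at most $2^{1-t}$. So the proportion in (i) is
$$\sum_{t\ge1}\Pr\bigl[|\pi^{-1}(x)|\geq t\bigr]\le3\beta(L)+\sum_{t\ge4}2^{1-t}=3\beta(L)+\frac14.$$
For (ii), apply (i) to the Lagrangian containing $W$ given by Lemma \ref{classical}(iii). For (iii), take $W=L\cap u^\perp$. For (iv), taking $W=L\cap L'$ gives $\beta(L)+\beta(L')\geq1/4$ for every Lagrangian $L'\ne L$.
\end{proof}

\subsection{Linear Equations From Approximate Bilinear Identities}
We construct the Lagrangian by induction on the dimension. Induction through restrictions to hyperplanes was used for Reed--Muller codes in \cite{BKSSZ}. In our situation a single facet is enough, because the identities that join it to the opposite facet reduce the error inherited from it.

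\begin{proposition}\label{linear}
If $R(\Psi)\le2^{-28}$, there is a Lagrangian $L$ with $\beta(L)\le2^{24}R(\Psi)$. Consequently, every wave system satisfies
$$\min_L\beta(L)\le2^{28}R(\Psi).$$
\end{proposition}

\begin{proof}
The second assertion follows from the first since $\beta\le1$. For $n=0$, take the line spanned by the only value of $\Psi$. Let $n\geq1$ and $R=R(\Psi)\le 2^{-28}$. By \eqref{average}, some facet $Q$ has $R(\Psi_Q)\le R$. By symmetry we may assume that it is $\{x_n=0\}$. Rescaling the individual vectors $\Psi(x)$ changes neither $R$ nor $\beta$. So for $y,z\in\Omega_{n-1}$ we may write
$$\Psi(y,0)=a(y)+b(y)\xi_n^0,\hspace{1cm}\Psi(z,1)=w(z)+\xi_n^1,$$
where $a(y)$ and $w(z)$ lie in the space $V'$ on the indices $0,\ldots,n-1$. Here $a$ is a wave system and $q(w(z))=0$. We say that $(z,y)$ \emph{fails} if
\begin{equation}\label{fail}
\la\Psi(z,1),\Psi(y,0)\ra=\la w(z),a(y)\ra+b(y)\neq0.
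\end{equation}
By induction, there is a Lagrangian $L'\subset V'$ such that $B=\{y:a(y)\notin L'\}$ has density
$$\delta\le2^{24}R\le\frac1{16}.$$

Consider the following random experiment. Choose $\gamma$ uniformly in $[0,2^{-13}]$, and choose $z,z'\in\Omega_{n-1}$ uniformly, all independently. Form $J\subseteq\{1,\ldots,n-1\}$ by including each index with $z_i=z_i'$ independently with probability $2\gamma$. From now on, let $Q$ be the face of $\Omega_{n-1}$ through $z$ and $z'$ whose fixed coordinates are those in $J$. Finally, choose $y$ uniformly in $Q$. Given $\gamma$, the set $J$ is independent of $z$ and contains each index independently with probability $\gamma$. The point $y$ is uniform in $\Omega_{n-1}$, and $(z,y)$ and $(z',y)$ have the same law. Let $\rho$ be the probability that $(z,y)$ fails.

First we estimate $\rho$. Given $\gamma$, the point $y$ is obtained by changing each coordinate of $z$ independently with probability $t=(1-\gamma)/2$. Therefore
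$$\Pr\bigl[|z+y|=k\bigr]\le2^{14}\int_0^1\binom{n-1}{k}t^k(1-t)^{n-1-k}\,dt=\frac{2^{14}}{n},$$
and given its distance, the pair $(z,y)$ is uniform. The pairs that differ in the last coordinate form a fraction $(k+1)/n$ of the pairs of $\Omega_n$ at distance $k+1$. This gives
\begin{equation}\label{rho}
\rho\le\sum_{k=0}^{n-1}\frac{2^{14}}{n}\cdot\frac{n\,\phi_{k+1}}{k+1}=2^{14}R.
\end{equation}

Next we show that $w$ is nearly constant modulo $L'$. Put
$$u=w(z)-w(z')\in (K^Q)^\perp,\hspace{1cm}p=\Pr[u\notin L'].$$
Fix $\gamma,z,z'$ with $u\notin L'$. Take a uniform $y'\in\Omega_{n-1}$ and let $J'$ be the set of $i\in\{1,\ldots,n-1\}$ with $z_i=z_i'=y_i'$. By Lemma \ref{span}(iii), with probability at least $1/8$ we have $a(y')\in L'$ and $\la u,a(y')\ra\neq0$. In this case $a(y')$ is orthogonal to $L'+K_z^{J'}$, so that $u\notin L'+K_z^{J'}$. The set $J'$ contains each index with $z_i=z_i'$ independently with probability $1/2\ge2\gamma$, so we can couple it with $J$ in such a way that $J\subseteq J'$. Averaging over $\gamma,z,z'$, we find that
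\begin{equation}\label{survive}
\Pr\bigl[u\notin L'+K^Q\bigr]\geq\frac p8.
\end{equation}
Given $\gamma$, the density of $B$ in $Q$ has mean $\delta$. In terms of Fourier--Walsh coefficients, its variance is
$$\sum_{S\neq\emptyset}\gamma^{|S|}\,\widehat{1_B}(S)^2\le2^{-13}\delta.$$
By Chebyshev's inequality, this density exceeds $1/8$ with probability at most $\delta/32$. Suppose that it does not exceed $1/8$ and that $u\notin L'+K^Q$. Then $\beta_Q(L')\le1/8$, and Lemma \ref{span}(iii), applied on $Q$, gives $\la u,a(y)\ra\neq0$ for at least $1/8$ of the points $y\in Q$. For each such $y$, one of $(z,y)$ and $(z',y)$ fails. Together with \eqref{survive}, this shows that $2\rho\geq\frac18\left(\frac p8-\frac\delta{32}\right)$, that is,
\begin{equation}\label{pbound}
p\le128\rho+\frac\delta4.
\end{equation}

Now we construct $L$. There is a value $w_*$ of $w$ such that $Z=\{z:w(z)-w_*\notin L'\}$ has density at most $p$. Set
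$$L=\bigl\{\ell-\la w_*,\ell\ra\xi_n^0+t(w_*+\xi_n^1):\ \ell\in L',\ t\in\F\bigr\}.$$
This space has dimension $n+1$. The value of $q$ on the displayed vector is $q(\ell+tw_*)-t\la w_*,\ell\ra=0$, so $L$ is Lagrangian.

If $z\notin Z$, then $w(z)=w_*+\ell$ with $\ell\in L'$, and $0=q(w(z))=\la w_*,\ell\ra$. Hence $\Psi(z,1)\in L$. If $y\notin B$ and $\Psi(y,0)\notin L$, then $b(y)\neq-\la w_*,a(y)\ra$. By \eqref{fail}, the pair $(z,y)$ then fails for every $z\notin Z$. Such points $y$ therefore have density at most $\rho+p$. Using \eqref{rho} and \eqref{pbound}, we conclude that
$$\beta(L)\le\frac p2+\frac{\delta+\rho+p}{2}\le\frac34\delta+129\rho\le\left(\frac34\cdot2^{24}+2^{22}\right)R=2^{24}R.$$
This completes the induction.
\end{proof}

\section{Stability of Tau Functions}

In this section, we pass from the wave function back to $\tau$. Proposition \ref{linear} only implies that the ratio of $\tau$ to a tau function is constant around most points. Such a ratio can still take different values on two large regions with a thin common boundary. We follow these regions down to smaller and smaller faces, by means of the Gaussian isoperimetric function, as in Bobkov's inequality on the cube \cite{Bo}. Throughout this section, $C$ denotes constants that depend only on $\theta$.

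\begin{lemma}\label{potential}
Let $1/2<\theta<1$. There is a continuous function $\Phi$ on $[0,1]$, with $\Phi(0)=\Phi(1)=0$ and $\mu(1-\mu)\le C\Phi(\mu)$, that has the following property. If $S\subseteq\Omega_d$ has density $\mu$, and has densities $\mu+a_i$ and $\mu-a_i$ in the facets $x_i=0$ and $x_i=1$, then
\begin{equation}\label{loss}
\sum_{i=1}^d\left(\Phi(\mu)-\frac{\Phi(\mu+a_i)+\Phi(\mu-a_i)}2\right)\le\theta\,\Phi(\mu)+C\max_i|a_i|.
\end{equation}
\end{lemma}

\begin{proof}
Let $G(\mu)$ be the value of the standard normal density at its $\mu$-quantile, with $G(0)=G(1)=0$. Then $G\le1$, $G''=-1/G$, and $|G'|\to\infty$ at both endpoints. Put $\sigma^2=\sum a_i^2\le 1$ and $\alpha=\max|a_i|$. We may assume that $\alpha>0$.

The function $X=\sum a_i(-1)^{x_i}$ satisfies $\E[1_SX]=\sigma^2$. By the $L^1$ Berry--Esseen theorem \cite{Go}, a sum of independent centered variables $X_i$ with total variance $\sigma^2$ can be coupled with a centered normal variable $Y$ of variance $\sigma^2$ so that the mean absolute difference is at most $\sigma^{-2}\sum\E|X_i|^3$. For $X$, this bound is at most $\alpha$. The integral of $Y$ over an event of probability $\mu$ is at most $\sigma G(\mu)$. Hence $\sigma^2\le\sigma G(\mu)+\alpha$, and so
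\begin{equation}\label{levelone}
\sigma^2\le G(\mu)^2+2\alpha.
\end{equation}

Now set
$$\kappa=\theta-\frac12,\hspace{1cm}F=G^{1+\kappa},\hspace{1cm}\Phi(\mu)=F(\mu)+\frac\kappa2\mu(1-\mu).$$
The quadratic term contributes $\kappa\sigma^2/2\le\kappa F(\mu)/2+\alpha$ to the left side of \eqref{loss}. For the other term, we have
$$F''=(1+\kappa)G^{\kappa-1}\bigl(\kappa (G')^2-1\bigr).$$
So $F$ is convex on $[0,2\mu_0]$ and on $[1-2\mu_0,1]$ for some $\mu_0>0$. Since $|a_i|\le\min(\mu,1-\mu)$, the contribution of $F$ is at most zero unless $\mu\in[\mu_0,1-\mu_0]$. On this interval,
$$F(\mu)-\frac{F(\mu+a)+F(\mu-a)}2\le\frac{1+\kappa}2G(\mu)^{\kappa-1}a^2+C|a|^3,$$
by Taylor's formula if $|a|\le\mu_0/2$, and by the boundedness of $F$ otherwise. By \eqref{levelone}, the contribution of $F$ is at most $(1+\kappa)F(\mu)/2+C\alpha$. The two contributions add up to at most $\theta F(\mu)+C\alpha$, which proves \eqref{loss}.
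\end{proof}

\begin{theorem}\label{stability}
For every $\theta>1/2$ there is a constant $C_\theta$ such that, for every field $\F$, every $n$ and every $\tau:\Omega_n\to\F\setminus\{0\}$,
\begin{equation}\label{main}
\Delta(\tau)\le C_\theta\sum_{k=1}^n\left(\frac nk\right)^\theta\frac{\phi_k}k,
\end{equation}
where $\phi_k$ is the proportion of the pairs with $|x+y|=k$ for which $H_\tau(x,y)\ne0$.
\end{theorem}

\begin{proof}
We may assume that $n\geq1$ and $\theta<1$. Write $\Psi=\Psi_\tau$ and $\Delta=\Delta(\tau)$. The sum in \eqref{main} is at least $R(\Psi)$, so we may also assume that $R(\Psi)\le2^{-28}$. Proposition \ref{linear} gives a Lagrangian $L$ with $\beta(L)\le1/16$. By Lemma \ref{span}(i) and Lemma \ref{classical}(ii), there is a tau function $g$ such that $\Psi_g$ takes values in $L$ and the zeros of $g$ have density at most $7/16$.

Put $h=g/\tau$. For $c\ne0$, the function $\tau$ agrees with the tau function $g/c$ on $\{h=c\}$. So every level set of $h$ has density at most $\max(1-\Delta,7/16)\le1-\Delta/2$. Two independent points thus lie in different level sets with probability at least $\Delta/2$. Selecting each level set independently with probability $1/2$ and averaging, we find a union $S$ of level sets whose density $\mu$ satisfies
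\begin{equation}\label{cut}
\mu(1-\mu)\ge\frac\Delta8.
\end{equation}

Let $Q$ be a face and let $x\in Q$ satisfy $\Psi(x)\in L+K^Q$. If $y$ is a neighbor of $x$ in $Q$, then $\Psi_g(y)\in L\cap(K^Q)^\perp$. By \eqref{pairing},
$$0=\la\Psi_\tau(x),\Psi_g(y)\ra=\tau(x)g(y)-\tau(y)g(x),$$
so that $h(x)=h(y)$. It follows that the numbers $a_i$ of Lemma \ref{potential} for the subset $S\cap Q$ of $Q$ satisfy $|a_i|\le\beta_Q(L)$.

Choose a random chain $\Omega_n=Q_n\supset Q_{n-1}\supset\ldots\supset Q_0$, in which each face is a uniformly random facet of the preceding one. Let $\mu_d$ be the density of $S$ in $Q_d$ and let $\beta_d=\beta_{Q_d}(L)$. Lemma \ref{potential} and \eqref{betaQ} give
$$\E[\Phi(\mu_{d-1})\mid Q_d]\geq\left(1-\frac\theta d\right)\Phi(\mu_d)-\frac{C\beta_d}{d},\hspace{1cm}\E[\beta_{d-1}\mid Q_d]\le\beta_d.$$
Put $\Lambda_d=\prod_{i=d+1}^n(1-\theta/i)$ and $d'=\lfloor d/2\rfloor$. Since $\sum_{i=d'+1}^d1/i\le1$, iterating these inequalities yields
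\begin{equation}\label{halving}
\E[\Phi(\mu_{d'})\mid Q_d]\geq\frac{\Lambda_{d'}}{\Lambda_d}\Phi(\mu_d)-C\beta_d,\hspace{1cm}\E[\beta_{d'}\mid Q_d]\le\beta_d.
\end{equation}

The bilinear identities control $\beta_d$ only when it is small. We therefore define
$$f_d=\E\bigl[\Phi(\mu_d)1_{\{\beta_d\le1/8\}}\bigr],\hspace{1cm}b_d=\E\bigl[\beta_d1_{\{\beta_d\le1/8\}}\bigr].$$
If $\beta_d\le1/8$, then $L_{Q_d}$ is a minimizing Lagrangian for $\Psi_{Q_d}$ by Lemma \ref{span}(iv). Proposition \ref{linear} and \eqref{average} then show that
\begin{equation}\label{bd}
b_d\le2^{28}\sum_{k\le d}\frac{\phi_k}k.
\end{equation}
On the other hand, we have the pointwise inequality
$$\Phi(\mu_{d'})1_{\{\beta_{d'}\le1/8\}}\geq\bigl(\Phi(\mu_{d'})-8\|\Phi\|_\infty\beta_{d'}\bigr)1_{\{\beta_d\le1/8\}}.$$
Taking expectations and using \eqref{halving}, we find that
\begin{equation}\label{telescope}
\frac{f_d}{\Lambda_d}-\frac{f_{d'}}{\Lambda_{d'}}\le\frac{Cb_d}{\Lambda_{d'}}\le C\left(\frac nd\right)^\theta b_d.
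\end{equation}
The last step uses $-\log(1-\theta/i)\le\theta/i+C/i^2$.

Sum \eqref{telescope} over the values $d=\lfloor n/2^j\rfloor\geq1$. We have $f_n=\Phi(\mu)$ and $\Lambda_n=1$, while $f_0=0$ because $Q_0$ is a point. By \eqref{cut} and \eqref{bd},
$$\Delta\le C\Phi(\mu)\le C\sum_{k=1}^n\frac{\phi_k}{k}\sum_{j:\,\lfloor n/2^j\rfloor\geq k}\left(\frac{n}{\lfloor n/2^j\rfloor}\right)^\theta\le C\sum_{k=1}^n\left(\frac nk\right)^\theta\frac{\phi_k}k.$$
This is \eqref{main}.
\end{proof}

To see that the exponent cannot be taken below $1/2$, we need to know that tau functions are far from each other.

\begin{lemma}\label{distance}
A nowhere vanishing tau function $\tau$ differs from every other tau function $\tau'$ on a set of density at least $1/8$. Hence a function that differs from $\tau$ on a set of density $\mu\le1/16$ has $\Delta=\mu$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. If $\tau$ and $\tau'$ have different restrictions to each of the facets $x_n=0$ and $x_n=1$, the induction hypothesis applies to both. Otherwise, after a translation and a common rescaling, they have the same restriction $g$ to $x_n=0$, with $g(0)=1$. By \eqref{expand}, their difference at $(y,1)$ is $\lambda(\Psi_g(y))$, where $\lambda$ is a nonzero linear form on the Lagrangian of $g$. By Lemma \ref{span}(ii) with $W=\ker\lambda$, it is nonzero for at least $1/4$ of the points $y$. The last assertion follows from the triangle inequality.
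\end{proof}

\begin{proposition}\label{sharp}
If $\F$ has more than two elements and $\theta<1/2$, then \eqref{main} does not hold with any constant independent of $n$.
\end{proposition}

\begin{proof}
We may assume that $\theta>0$. Take $c\neq0,1$. Let $\tau=c$ on $S=\{x:|x|\geq n/2+\sqrt n\}$ and $\tau=1$ elsewhere. By the central limit theorem and Lemma \ref{distance}, $\Delta(\tau)$ tends to $0.0227\ldots$ as $n\to\infty$. If $\tau$ is constant on $\{x+e_i:i\in I\}$ and on $\{y+e_i:i\in I\}$, then \eqref{bil} is an alternating sum of an even number of equal terms. Therefore $\phi_k=O(n^{-1/2})$ uniformly in $k$, and the sum in \eqref{main} is $O(n^{\theta-1/2})$.
\end{proof}

It is instructive to replace $S$ by $\{x_1=x_2=x_3=x_4=1\}$. Then $\Delta(\tau)=1/16$. All the products in \eqref{bil} are equal unless $x$ and $y$ differ in at least two of these four coordinates, so $\phi_k\le6(k/n)^2$. In particular, Miwa's equation fails with probability only $O(n^{-2})$. Taken together, the two examples show that checking independent random identities at one fixed distance $k$ costs at least a constant times $k\max(\sqrt n,n^2/k^2)\geq n^{5/4}$ queries. This is why the test below combines many distances.

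\section{Upper and Lower Bounds for Testing}

In this section, we determine the query complexity. An \emph{$\varepsilon$-test} is a randomized algorithm that reads values of a function $\tau:\Omega_n\to\F\setminus\{0\}$. It must accept with probability at least $2/3$ if $\tau$ is a tau function, and reject with probability at least $2/3$ if $\Delta(\tau)\geq\varepsilon$. No restriction is placed on what it computes from the values.

\subsection{The Test}

\begin{theorem}\label{upper}
Over every field and for every $0<\varepsilon\le 1$, there is a nonadaptive $\varepsilon$-test that makes $O(n/\varepsilon)$ queries and never rejects a tau function.
\end{theorem}

\begin{proof}
For each $j\geq0$ with $2^j\le n$, perform
$$N_j=\left\lceil\frac{2C_{3/4}}{\varepsilon}\left(\frac n{2^j}\right)^{3/4}\right\rceil$$
independent trials. In each trial choose $k$ uniformly among the integers with $2^j\le k<2^{j+1}$. If $k\le n$, choose a uniform pair $(x,y)$ at distance $k$ and reject if $H_\tau(x,y)\neq0$. Accept if no trial rejects.

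A tau function is always accepted. If $\Delta(\tau)\geq\varepsilon$, then by Theorem \ref{stability} the rejection probabilities of the trials add up to at least
$$\frac{2C_{3/4}}\varepsilon\sum_{k=1}^n\left(\frac nk\right)^{3/4}\frac{\phi_k}k\geq2.$$
So $\tau$ is accepted with probability at most $e^{-2}$. The number of queries is at most $\sum_j2^{j+2}N_j=O(n/\varepsilon)$.
\end{proof}

\subsection{Linear Relations of a Generic Wave Function}\label{generic}
From now on $\F$ is infinite. In this subsection we work on $\Omega_m$, with $m\geq3$ and $I=\{0,\ldots,m\}$. Choose an alternating matrix $A$ such that $g=\tau_A$ vanishes nowhere, and such that every subfamily of the vectors $\Psi(x)=\Psi_g(x)$ has the largest rank attained for any $A$. These are finitely many nonempty Zariski open conditions, so such an $A$ exists. Put $L=L_A$.

For an odd word $x$ and $T\subseteq I$, let $[x,T]$ be the set of odd words that agree with $x$ outside $T$, and put
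$$L[x,T]=L\cap\bigl(K_x^{I\setminus T}\bigr)^\perp.$$
This space contains $\Psi([x,T])$. If $T\neq\emptyset$, take an even word $s$ that agrees with $x$ outside $T$. Since $L\cap K_s=0$, we have $\dim L[x,T]=|T|$. The vectors $\Psi(s^{(i)})$, $i\in T$, form a basis of this space, because only the $i^{\text{th}}$ of them involves $\xi_i^{1-s_i}$. Thus $L[x,T]$ is the span of $\Psi([x,T])$. It also follows that $L[x,\emptyset]=L\cap K_x$ is the line spanned by $\Psi(x)$.

A \emph{circuit} is a minimal set of points at which the values of $\Psi$ are linearly dependent. A set $P$ is \emph{connected} if any two distinct points of $P$ lie in a circuit contained in $P$. We use two standard facts \cite[Chapter 4]{Ox}. The union of two connected sets with a common point is connected. Every set $P$ is partitioned into connected components, and the span of $\Psi(P)$ is the direct sum of the spans belonging to the components.

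\begin{lemma}\label{circuit}
Let $y\neq y'$ belong to a circuit $P$, let $D=\{i\in I:y_i\neq y_i'\}$ and let $U=\Span\Psi(P)$. Then
$$\dim\bigl(U\cap L[y,D]\bigr)\geq\frac{|D|}2+1.$$
\end{lemma}

\begin{proof}
Put $N=K_y\cap U^\perp$ and $N'=K_{y'}\cap U^\perp$. We first show that $N$ is orthogonal to $N'$. Let $v\in N$, and let $\sum_{x\in P}c_x\Psi(x)=0$ be the linear relation on $P$. It is unique up to scaling, and all $c_x\ne0$. So there is a vector $w\in V$ with
$$c_x\la w,\Psi(x)\ra=\delta_{xy}-\delta_{xy'},\hspace{1cm}x\in P.$$

For an alternating matrix $A'$, let $\Psi_t$ be the wave function of $\tau_{A+tA'}$, and let $\dot\Psi(x)\in K_x$ be the coefficient of $t$ in $\Psi_t(x)$. Since $\Psi_t(x)\in L_{A+tA'}$, every $\ell\in L$ satisfies $\la\dot\Psi(x),\ell\ra=\tilde b^{\,T}A'b$, where $b$ and $\tilde b$ are the vectors of $\xi^1$-coordinates of $\Psi(x)$ and $\ell$. These coordinates identify $L$ with $\F^I$. We can therefore choose $A'$ to represent any given alternating form on $L$, and we choose it so that
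$$\la\dot\Psi(x),\ell\ra=\la w,\Psi(x)\ra\la v,\ell\ra-\la v,\Psi(x)\ra\la w,\ell\ra.$$
For $x\in P$ the last term vanishes, and hence $\dot\Psi(x)-\la w,\Psi(x)\ra v\in L^\perp=L$. If $x\neq y'$, this difference also lies in $K_x$, so it is a multiple of $\Psi(x)$. It follows that
\begin{equation}\label{derivative}
\sum_{x\in P}c_x\dot\Psi(x)\equiv v+c_{y'}\dot\Psi(y')\pmod U.
\end{equation}
The left side of \eqref{derivative} lies in $U$. Otherwise the polynomial vectors $t^{-1}\sum c_x\Psi_t(x)$ and $\Psi_t(x)$, $x\in P\setminus\{y'\}$, would be independent at $t=0$, and hence at some $t\neq0$. This would contradict the maximality of the rank of $\Psi(P)$. Therefore $v\in U+K_{y'}=(N')^\perp$, as claimed.

Now let $K=K_y\cap K_{y'}$, so that $L[y,D]=L\cap(K_y+K_{y'})$. Put $r=\dim(U\cap L[y,D])$. Since $U\cap K_y$ is a line, the space
$$(N+K)^\perp=(K_y+U)\cap(K_y+K_{y'})=K_y+\bigl(U\cap L[y,D]\bigr)$$
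has dimension $m+r$. So the image of $N$ in $K_y/K$ has codimension $r-1$. The same holds for the image of $N'$ in $K_{y'}/K$. These two quotients have dimension $|D|$ and are perfectly paired, and the two images are orthogonal. Hence $2(r-1)\geq|D|$.
\end{proof}

\begin{proposition}\label{connected}
For every $P\subseteq\Omega_m$, all but at most $3|P|$ of the coordinates are constant on each connected component of $P$.
\end{proposition}

\begin{proof}
It is enough to consider a nonempty connected set $P$. If $|T|=3$, then $[x,T]$ consists of four words whose vectors span a space of dimension $3$. Any three of them are the words $s^{(i)}$, $i\in T$, for some even word $s$. So $[x,T]$ is a circuit. If $|T|\geq3$, any two words of $[x,T]$ that differ in two letters lie in such a circuit inside $[x,T]$. Hence $[x,T]$ is connected.

Fix $x\in P$. For $|T|\geq3$, put
$$U_T=\Span\Psi(P)+L[x,T],\hspace{1cm}r(T)=\dim U_T-|T|.$$
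Suppose that some $y\in P$ is not in $[x,T]$. Let $T'$ be obtained from $T$ by adding all indices at which $y$ differs from $x$. Choose $y'\in[x,T]$ that differs from $y$ in at most one index of $T$, and let $D$ be the set of indices at which $y$ and $y'$ differ. Then $T'\setminus T\subseteq D\subseteq T'$.

The set $P\cup[x,T]$ is connected, so it contains a circuit through $y$ and $y'$. By Lemma \ref{circuit}, the space $U_T\cap L[y',D]$ has dimension at least $|D|/2+1$. It lies in $L[x,T']$, and its intersection with $L[x,T]$ lies in the line $L[y',D\cap T]$. Therefore
$$r(T)-r(T')=\dim\bigl(U_T\cap L[x,T']\bigr)-|T|\geq\frac{|D|}2\geq\frac{|T'|-|T|}2.$$
Start with any $T$ of size $3$, for which $r(T)\le|P|-1$, and repeat this step until $P\subseteq[x,T]$. Since $r\geq0$, the final set has $|T|\le3+2(|P|-1)\le3|P|$.
\end{proof}

\subsection{The Lower Bound}
By \eqref{expand}, the tau functions with a prescribed restriction to one facet form a linear code on the opposite facet. As in the work of Ben-Sasson, Harsha and Raskhodnikova on linear properties \cite{BHR}, adding a random codeword removes the advantages of adaptivity and two-sided error.

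\begin{theorem}\label{lower}
Let $\F$ be infinite, $n\geq4$ and $\varepsilon\le1/16$. Every $\varepsilon$-test makes at least $(n-1)/18$ queries in the worst case.
\end{theorem}

\begin{proof}
Let $m=n-1$ and take $g$, $\Psi$ and $L$ as in Subsection \ref{generic}. Since $\F$ is infinite, some $\lambda_0\in L^*$ is nonzero on every $\Psi(y)$. For $\lambda\in L^*$ and a set $J\subseteq\{1,\ldots,m\}$ of size $3$, define functions $\tau_\lambda$ and $\tau_{\lambda,J}$ on $\Omega_n$ as follows. Both are equal to $g$ on the facet $x_n=0$, and
$$\tau_\lambda(y,1)=\lambda(\Psi(y)),\hspace{1cm}\tau_{\lambda,J}(y,1)=\lambda(\Psi(y))+\lambda_0(\Psi(y))\prod_{j\in J}y_j.$$
By \eqref{expand}, $\tau_\lambda$ is a tau function. If it vanishes nowhere, then $\Delta(\tau_{\lambda,J})=1/16$ by Lemma \ref{distance}.

Call $J$ \emph{hidden} from $P\subseteq\Omega_n$ if every coordinate in $J$ is constant on each connected component of $\{y:(y,1)\in P\}$. The spans of these components form a direct sum. So in this case there is a form $\lambda_{P,J}\in L^*$ that equals $\lambda_0$ on the span of each component where $\prod_{j\in J}y_j=1$, and vanishes on the spans of the other components. Then
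\begin{equation}\label{hidden}
\tau_{\lambda,J}=\tau_{\lambda+\lambda_{P,J}}\quad\text{on }P,\text{ for every }\lambda.
\end{equation}
By Proposition \ref{connected}, a uniformly random $J$ is hidden from $P$ with probability at least $1-9|P|/m$.

Fix a positive integer $M$ and let
$$\lambda=\lambda_*+\sum_{(P,J)}t_{P,J}\,\lambda_{P,J},$$
where the sum is over all hidden pairs and the $t_{P,J}$ are independent and uniform in $\{1,\ldots,M\}$. We choose the constant $\lambda_*$ outside finitely many affine hyperplanes, so that none of the resulting functions $\tau_\lambda$, $\tau_{\lambda,J}$ has a zero. For each hidden pair, the laws of $\lambda$ and $\lambda+\lambda_{P,J}$ are within total variation distance $1/M$.

Suppose that a test makes at most $N<m/9$ queries, and fix its random choices. The event that it queries exactly the set $P$ and accepts depends only on the values of the input on $P$. Let $p_P$ be the probability of this event for the random input $\tau_\lambda$. If $J$ is hidden from $P$, then by \eqref{hidden} its probability for $\tau_{\lambda,J}$ is at least $p_P-1/M$. We sum over $P$ and average over a uniform $J$ and over the random choices of the test. This gives
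$$\frac13\geq\Pr[\tau_{\lambda,J}\text{ is accepted}]\geq\frac23\left(1-\frac{9N}m\right)-\frac{2^{2^n}}M.$$
Letting $M\to\infty$, we obtain $N\geq m/18$.
\end{proof}

Theorems \ref{upper} and \ref{lower} show that over any infinite field and for any fixed $\varepsilon\le1/16$, testing a nowhere vanishing function for being a tau function takes $\Theta(n)$ queries. This is the order of the square root of the number of values that determine a tau function. We have not determined the best dependence on $\varepsilon$, or whether \eqref{main} holds at $\theta=1/2$. Our soundness proof also uses the absence of zeros. It does not cover Pl\"ucker vectors, which are the pure spinors supported on the words of one fixed weight.

\end{document}
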